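\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\fM}{\mathfrak{M}}\newcommand{\fS}{\mathfrak{S}}\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}\newcommand{\fL}{\mathfrak{L}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tT}{\widetilde{T}}\newcommand{\tV}{\widetilde{V}}\newcommand{\tG}{\widetilde{G}}
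\newcommand{\te}{\tilde{e}}
\newcommand{\tcr}{\theta_{\mathrm{cris}}}\newcommand{\tdr}{\theta_{\mathrm{dR}}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Bil}{Bil}\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Sha}{Sha}

\title[Crystalline $2$-descent]{Crystalline $2$-descent for Bloch--Kato Selmer groups associated to hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a hyperelliptic curve $X/\Q$ of genus $g$. We bound the dimension of $H^1_f(\Q,\wedge^2V_2J)$ by a $2$-descent that imposes the crystalline condition at $2$. The condition is expressed by Hilbert symbols against the units congruent to $1$ modulo $2$ in an explicit order. It applies to every curve with good reduction at $2$, ordinary or not. When $X$ has a rational Weierstrass point we determine the local condition exactly. This removes the excess of $g-1$ in a bound of Berry, and the only remaining loss is the $2$-torsion of a Tate--Shafarevich group. When $X$ has no such point we also improve Berry's criterion for finiteness of $X(\Q_2)_2$, and obtain genus $2$ curves that satisfy it.
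\end{abstract}
\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth projective curve of genus $g\geq2$ with Jacobian $J$, and put $T=T_2J$ and $V=V_2J$. The conjectures of Bloch and Kato \cite{BK} relate the Selmer group $H^1_f(\Q,\wedge^2V)$ to $\mathrm{CH}^2(J,1)$ and predict that
\begin{equation}\label{BKformula}
\dim H^1_f(\Q,\wedge^2V)=\tfrac12g(g+1)-\rk\mathrm{NS}(J).
\end{equation}
Global duality gives the inequality $\geq$, so the problem is to find upper bounds. Such bounds have a Diophantine use. Suppose that $X$ has a rational point and good reduction at $2$, and let $\Sel(U_2)$ be the depth $2$ Selmer variety of \cite{BD}. By \cite[Theorem 1]{Kim} and \cite[Lemma 25]{Dog1}, the Chabauty--Kim set $X(\Q_2)_2$ is finite if
\begin{equation}\label{KimCrit}
\dim\Sel(U_2)<\tfrac12(3g-2)(g+1),
\end{equation}
and the left-hand side is at most $\rk J(\Q)+\dim H^1_f(\Q,\wedge^2V)$.

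\subsection{$2$-descent and the crystalline condition}
From now on $X$ is hyperelliptic, with equation $y^2=f(x)$. If $X$ has a rational Weierstrass point (RWP), we take $f$ of odd degree. Over a field $K$, let $K_f$, $K_{f,2}$ and $K_f^{(2)}$ be the \'etale algebras of roots of $f$, of ordered pairs of distinct roots, and of unordered pairs of distinct roots. Let $\Nm$ be the inclusion $K_f^{(2)}\subset K_{f,2}$ followed by the norm to $K_f$. For a finite set of primes $S$ containing $2$, put
\[
\cA(f,S)=\{z\in\Q_f^{(2),\times}\otimes\F_2:\ \Nm z=1,\ z\text{ has even valuation outside }S\}.
\]
Let $\cA^0(f,S)$ be the subgroup, of index at most $2$, on which one can write $\Nm z=t^2$ with $N_{\Q_f/\Q}(t)=N_{\Q_f^{(2)}/\Q}(z)$.

For curves with a RWP, Dogra \cite{Dog1} identified $H^1(K,\wedge^2J[2])$ with $\Ker(\Nm)$ and used this to bound $H^1_f(\Q,\wedge^2V)$. The difficulty is to recognise the classes that are crystalline at $2$. In \cite{Dog1} this is done for one curve, by constructing enough crystalline classes from $2$-adic points. In \cite{Dog2} the crystalline condition is replaced by the obstructions $\theta_2,\theta_\infty$ to lifting a local class modulo $4$. Berry \cite{Ber25} used the de Rham condition instead. For curves with good \emph{ordinary} reduction at $2$ he defined a map $\tdr$ on $\cA(f,S)$ and obtained
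\begin{equation}\label{BerryBound}
\dim H^1_f(\Q,\wedge^2V)\leq
\begin{cases}\dim\Ker\tdr-2&\text{(one RWP)},\\ \dim\Ker\tdr-g-1&\text{(no RWP)}.\end{cases}
\end{equation}
De Rham classes need not be crystalline, and for this reason \eqref{BerryBound} exceeds the value \eqref{BKformula} by at least $g-1$ \cite[Remark 5.5]{Ber25}. Berry proposes there to account for the difference explicitly. To our knowledge these three papers contain the best general bounds so far; see the summary in \cite{Ber26}.

We impose the crystalline condition itself, and assume only that $X$ has good reduction at $2$. Let $\cW=\operatorname{Spec}R$ be the closure of the $2g+2$ Weierstrass points in the smooth model of $X$ over $\Z_2$, and put $A=R\otimes_{\Z_2}R$. For example, if the model is $y^2+Q(x)y=P(x)$ and $Q$ has degree $g+1$ modulo $2$, then
\[
R=\Z_2[x,y]/(2y+Q,\ y^2+P).
\]
The algebra $(\Q_2)_{f,2}$ is a direct factor of $A\otimes\Q_2$. Write $(\cdot,\cdot)$ for the product of the Hilbert symbols of its field factors, and define
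\[
\tcr:\cA(f,S)\longrightarrow\Hom(1+2A,\{\pm1\}),\qquad z\longmapsto(z,\cdot).
\]
The elements of $1+8A$ are squares. So $\tcr$ is computed by evaluating at $1+2a_i$ and $1+4a_i$, where $a_i$ runs through a $\Z_2$-basis of $A$.

Call $S$ \emph{admissible} if $2\in S$ and, at every prime outside $S$, the Jacobian is semistable with geometric component group of odd order. If the discriminant of $X$ is squarefree, then $\{2\}$ is admissible. The parity condition is absent from \cite{Ber25}, but the argument there needs it too (Remark \ref{parity}).

\begin{introtheorem}[Theorems \ref{OddThm} and \ref{EvenThm}, Lemma \ref{compare}]\label{ThmA}
Let $X/\Q$ be a hyperelliptic curve of genus $g\geq2$ with a rational point and good reduction at $2$, and let $S$ be admissible. Then
\[
\dim H^1_f(\Q,\wedge^2V)\leq
\begin{cases}\dim\Ker\tcr-1&\text{if $X$ has a RWP},\\ \dim\big(\Ker\tcr\cap\cA^0(f,S)\big)-g&\text{if $X$ has no RWP}.\end{cases}
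\]
If the reduction is ordinary, then $\Ker\tcr\subseteq\Ker\tdr$, and the inclusion is strict when $X$ has a RWP.
\end{introtheorem}

For the same $S$, the first bound therefore implies the first bound in \eqref{BerryBound}. The second implies its counterpart unless $\Ker\tcr\cap\cA^0(f,S)=\Ker\tdr$.

When $X$ has a RWP we find the local condition exactly. Let $\Sigma\subseteq J(\overline{\F}_2)[2]$ be the reduction of $J(\Q_2^{\mathrm{nr}})[2]$. Its dimension is the number of residue discs, other than that of $\infty$, containing an inertia orbit of Weierstrass points of odd size. Let $\Sha$ be the Bloch--Kato Tate--Shafarevich group of $\wedge^2T$.

\begin{introtheorem}[Theorems \ref{LocalThm}, \ref{LocalGeneral} and \ref{OddThm}]\label{ThmB}
Suppose that $X$ has a RWP and good reduction at $2$.
\begin{enumerate}
\item If $\dim\Sigma\leq1$, then $z\in H^1(\Q_2,\wedge^2J[2])$ lifts to $H^1_f(\Q_2,\wedge^2T)$ if and only if $(z,u)=1$ for all $u\in1+2A$. For any $\Sigma$, the classes that lift are determined exactly by these symbols over an unramified extension, together with liftability modulo $4$.
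\item If $\dim\Sigma\leq1$ and $S=\{2\}$ is admissible, then
\[
\dim H^1_f(\Q,\wedge^2V)=\dim\Ker(\tcr\oplus\theta_\infty)-\dim H^0(\Q,\wedge^2J[2])-\dim\Sha[2].
\]
\end{enumerate}
\end{introtheorem}

So no further local condition can improve the descent on $\wedge^2J[2]$, and the descent gives the true dimension whenever $\Sha[2]=0$.

For curves without a RWP there is an additional gain at the level of the Selmer variety.

\begin{introtheorem}[Theorem \ref{FiniteThm}]\label{ThmC}
Let $X$ and $S$ be as in Theorem \ref{ThmA}. Suppose that $X$ has no RWP, but has a Weierstrass point over $\Q_\ell^{\mathrm{nr}}$ for each $\ell\notin S$. Then $X(\Q_2)_2$ is finite if
\[
\dim\Ker\tcr<\tfrac32g(g+1)-\rk J(\Q),
\]
or if the reduction at $2$ is ordinary and $\dim\Ker\tdr\leq\frac32g(g+1)-\rk J(\Q)$.
\end{introtheorem}

In \cite[Corollary 4.7]{Ber25} the last inequality is strict. Berry reports that no genus $2$ curve on the LMFDB satisfies the strict inequality, and that at least $1{,}492$ curves of rank $2$ give equality. Theorem \ref{ThmC} proves finiteness for each of these that has a rational point and squarefree discriminant.

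We do not prove \eqref{BKformula} in general, and we do not claim that our bound is optimal when there is no RWP. The examples rely on published computations.

The method is to work with the dual local condition. Up to finite index it consists of extensions of $2$-divisible groups. Such an extension gives a $\mu_2$-torsor on $\cW\times\cW$, and we show that the torsors which occur are those trivial on the special fibre. The idea of controlling extensions of finite flat group schemes by class field theory goes back to Fontaine and Schoof \cite{Sch}. The closest precedent is the work of Brumer and Kramer \cite{BrK}, who use Honda systems to treat abelian surfaces whose $2$-torsion is biconnected and absolutely simple at $2$. Descriptions of integral Bloch--Kato conditions by semilinear algebra can be found in \cite{CGM,DZ,Min}. The quadratic obstruction behind Theorem \ref{ThmC} is a Selmer version of Ellenberg's $2$-nilpotent obstruction.

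Section \ref{SecPrelim} contains preliminaries, and Section \ref{SecLocal} determines the local condition at $2$. The global results are proved in Section \ref{SecGlobal}, and Section \ref{SecExamples} gives examples in genus $2$.

\subsection{Notation and conventions}
For a lattice $N$ in a $2$-adic representation over a local field $F$, the group $H^1_f(F,N)$ is the preimage of $H^1_f(F,N\otimes\Q_2)$, and $H^1_f(F,N/2)$ is its image in $H^1(F,N/2)$. Over $\mathbb{R}$ we take $H^1_f(\mathbb{R},N)=H^1(\mathbb{R},N)$. We write $h^i=\dim H^i$ and $N^D=\Hom(N,\Z_2(1))$. The superscript $D$ also denotes Cartier duality.

From now on $K$ is a finite unramified extension of $\Q_2$, with ring of integers $\cO$, residue field $k$ and inertia group $I$. Let $\Omega$ be the set of Weierstrass points, let $\Pi=\F_2[\Omega]$, and let $\Pi^0\subset\Pi$ consist of the subsets of even size. The module $\wedge^2\Pi$ is the permutation module on unordered pairs. We identify $H^1$ of a permutation module with square classes in the corresponding \'etale algebra. Then $\Nm$ is induced by $\alpha\wedge\beta\mapsto\alpha+\beta$.

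\section{Preliminaries}\label{SecPrelim}

\subsection{Local duality}
\begin{lemma}\label{duality}
Let $N$ be a lattice in a representation $W$ over a local field $F$, de Rham if $F$ is $2$-adic.
\begin{enumerate}
\item $H^1_f(F,N/2)$ is the preimage of the image of $H^1_f(F,W)$ in $H^1(F,W/N)$.
\item $H^1_f(F,N/2)$ and $H^1_f(F,N^D/2)$ are exact annihilators.
\item If $F$ is non-archimedean, then $h^1_f(F,N/2)=h^1_f(F,W)-h^0(F,W)+h^0(F,N/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), one inclusion is clear. Suppose that $z\in H^1(F,N/2)$ and $y\in H^1_f(F,W)$ have the same image. Then $2y$ comes from $H^1_f(F,N)$, and its reduction differs from $z$ by the reduction of a torsion class. This proves (1). Part (2) follows from (1) and \cite[Proposition 3.8]{BK}. For (3), the subgroup $H^1_f(F,N)$ is saturated in $H^1(F,N)$, and its $2$-torsion has dimension $h^0(F,N/2)-h^0(F,W)$.
\end{proof}

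\subsection{Group schemes over $\cO$}
Let $G_\infty\subset G_K$ be the subgroup fixing a compatible system of $2$-power roots of $2$. Put $\fS=\cO[[u]]$ with Frobenius $\varphi(u)=u^2$, and let $\cO_{\mathcal{E}}$ be the $2$-adic completion of $\fS[1/u]$. A Kisin module of height $\leq1$ is a finite free $\varphi$-module over $\fS$ whose linearised Frobenius has cokernel killed by $u-2$. We use the following results, all valid at the prime $2$.
\begin{enumerate}
\item[(F1)] The Tate module functor on $2$-divisible groups over $\cO$, or over $W(\bar k)$, is fully faithful \cite{Tate}.
\item[(F2)] Every lattice in a crystalline representation with Hodge--Tate weights in $\{0,1\}$ is such a Tate module. Restriction of crystalline representations to $G_\infty$ is fully faithful \cite[2.2.6, 2.1.14]{Kis}. In particular $H^1_f(K,N)\to H^1(G_\infty,N)$ is injective for every crystalline lattice $N$.
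\item[(F3)] There is an anti-equivalence $G\mapsto\fM$ of exact categories from $2$-divisible groups over $\cO$ to Kisin modules of height $\leq1$, under which $\fM\otimes\cO_{\mathcal{E}}$ is the \'etale $\varphi$-module of $(T_2G)^*|_{G_\infty}$ \cite{KimW,Lau}. The functor $\fM\mapsto\fM\otimes\cO_{\mathcal{E}}$ is fully faithful \cite[2.1.12]{Kis}.
\end{enumerate}

\begin{lemma}\label{Raynaud}
Let $H_1,H_2$ be finite flat commutative group schemes over $\cO$ killed by $2$.
\begin{enumerate}
\item A homomorphism of generic fibres sending $H_1^0(\overline K)$ into $H_2^0(\overline K)$ extends over $\cO$.
\item A homomorphism $H_1\to H_2$ that is injective on generic fibres and on \'etale quotients is a closed immersion.
\item If $H_1$ and $H_1^D$ are connected, then $H_1(\overline K)^I=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over the strict henselisation. By \cite[Proposition 3.3.2]{Ray}, a simple generic fibre has at most one finite flat model, unless it has order $2$, in which case its models are $\Z/2$ and $\mu_2$. This gives (3).

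Now let $H\to H'$ be an isomorphism on generic fibres. Filter both groups by the closures of a Jordan--H\"older filtration. On each graded piece the map is an isomorphism or the map $\Z/2\to\mu_2$. Hence it is an isomorphism if the \'etale quotients have the same order. For (1), apply this to the projection from the closure of the graph to $H_1$. For (2), apply it to the map from $H_1$ to the closure of its image.
\end{proof}

\subsection{A $1$-motive attached to the Weierstrass points}\label{motive}
We lift $\Pi$ to a lattice, extending the use of generalised Jacobians in \cite{PS,Ber25}. Let $\iota$ be the hyperelliptic involution and fix $b\in X(\Q)$, with $b=\infty$ if $X$ has a RWP. Let $\mathbf{P}$ classify line bundles $\mathcal L$ on $X$ with an isomorphism $b^*\mathcal L\simeq(\iota b)^*\mathcal L$. Its degree $0$ part $J_{\mathfrak m}$ is an extension of $J$ by $\mathbb{G}_m$. The same definition applies to the smooth model over $\Z_2$.

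An $\iota$-equivariant line bundle defines a point of $\mathbf{P}$. Since $\iota$ fixes $\cW$, the rule $\alpha\mapsto\cO(\alpha)$ gives a morphism $w:\cW\to\mathbf{P}$. The point $\mathfrak h=2w(\alpha)$ is rational and independent of $\alpha$. Choose $D\in\mathbf{P}(\Q)$ above $\cO(b)$ and integral at $2$. Let $\tT$ be the Tate module of the $1$-motive $[\Z\to J_{\mathfrak m}]$, $1\mapsto\mathfrak h-2D$, and let $\tG$ be its $2$-divisible group over $\Z_2$. With $T_{\mathfrak m}=T_2J_{\mathfrak m}$ we have exact sequences
\[
0\to\Z_2(1)\to T_{\mathfrak m}\to T\to0,\qquad 0\to T_{\mathfrak m}\to\tT\xrightarrow{\ \varepsilon\ }\Z_2\to0.
\]
Let $\te\in H^1(\Q,T_{\mathfrak m})$ be the class of the second. Its image $e\in H^1(\Q,T)$ is the Kummer class of $[\iota b-b]$. Put $V_{\mathfrak m}=T_{\mathfrak m}\otimes\Q_2$ and $\tV=\tT\otimes\Q_2$.

\begin{lemma}\label{basis}
The rule $\alpha\mapsto(w(\alpha)-D,1)$ defines a morphism $\cW\to\tG[2]$. It induces isomorphisms $\Pi\simeq\tT/2$ and $\Pi^0\simeq T_{\mathfrak m}/2$. Moreover
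\[
\cW_{\bar k}\simeq\coprod_{j=1}^r\operatorname{Spec}\bar k[t]/(t^{2m_j}),\qquad\sum_jm_j=g+1,
\]
and the \'etale quotients of $\tG$ and $\tG^D$ both have height $r$.
\end{lemma}
\begin{proof}
The points are $2$-torsion because $2(w(\alpha)-D)=\mathfrak h-2D$. Their differences generate $J[2]$. The function $y$ on $y^2=f(x)$ is anti-invariant under $\iota$, so $\sum_\alpha w(\alpha)-(g+1)\mathfrak h=-1\in\mathbb{G}_m$. Hence the sum of all $2g+2$ points generates $\mu_2$. The points therefore span $\tT/2$, and form a basis.

On a smooth model $y^2+Qy=P$, the scheme $\cW$ is the divisor $2y+Q=0$. Its special fibre is the pullback of the degree $g+1$ divisor of $Q$ on $\mathbb{P}^1$, whose support is the branch locus. If there are $r$ branch points, the special fibre has $2$-rank $r-1$ by the Deuring--Shafarevich formula. The remaining assertions follow.
\end{proof}

Write $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_r$ for the partition into residue discs. If $X$ has a RWP then $\mathbf{P}=\mathrm{Pic}\times\mathbb{G}_m$, and we take $D=w(\infty)$. In that case
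\begin{equation}\label{split}
\tT=T\oplus\Z_2(1)\oplus\Z_2,
\end{equation}
and the summand $J[2]\subset\Pi$ consists of the even sets of roots of $f$.

We may also replace $D$ by $tD$, where $t$ is a finite product of $\Z_2$-powers of odd primes. By this we mean subtracting twice the Kummer class of $t$ from $\te$. This leaves $\tT/2$ unchanged. Lemma \ref{basis} remains valid, because $t$ defines an element of $\Z_2^\times$.

\begin{lemma}\label{odd}
Let $S$ be admissible. One can choose $t$ so that, for all $\ell\notin S$, the groups $H^1(I_\ell,\wedge^2T)$ and $H^1(I_\ell,\wedge^2\tT)$ are torsion-free, and $\te|_{I_\ell}=0$ whenever $I_\ell$ fixes a point of $\Omega$. Consequently the torsion classes in $H^1(\Q_\ell,\wedge^2T)$ and $H^1(\Q_\ell,\wedge^2\tT)$ have unramified reduction.
\end{lemma}
\begin{proof}
Inertia acts on $T$ through a generator $\sigma$ of $\Z_2(1)$ with $(\sigma-1)^2=0$. The torsion subgroup of $H^1(I_\ell,T)\simeq T/(\sigma-1)$ is the $2$-part of the component group, so it vanishes. Hence $T$ is a sum of trivial modules and blocks $\Z_2[\sigma]/(\sigma-1)^2$. The exterior square of such a sum has torsion-free coinvariants. Indeed, the exterior square of a block is trivial, and the coinvariants of a block tensored with a module $N$ killed by $(\sigma-1)^2$ are isomorphic to $N$.

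Since $H^1(\Q_\ell,V)=0$, the class $e$ and the extension class of $T_{\mathfrak m}$ are torsion at $\ell$. They therefore vanish on $I_\ell$. As an $I_\ell$-module, $\tT$ is then the sum of $T$ and an extension with class $n_\ell\in H^1(I_\ell,\Z_2(1))=\Z_2$, and almost all $n_\ell$ are zero. Multiplying $D$ by $\ell^j$ changes $n_\ell$ by $\pm2j$ and does not affect the other odd primes. So we can arrange that $n_\ell\in\{0,1\}$, and $\tT$ is again a sum of trivial modules and blocks. If $I_\ell$ fixes a point of $\Omega$, then $\te|_{I_\ell}$ vanishes modulo $2$, so $n_\ell=0$.
\end{proof}

We fix such a $t$, with $t=1$ if $X$ has a RWP.

\begin{remark}\label{parity}
In \cite[Lemma 3.4]{Ber25} all odd semistable primes are left out of $S$. The underlying local statement fails in that generality. Suppose that the reduction at $\ell$ has toric rank $1$, component group $\Z/2$, and abelian part $B$ with $B(\F_\ell)[2]\neq0$. Then the torsion subgroup of $H^1(I_\ell,\wedge^2T)$ is $B[2]$. A non-zero Frobenius-invariant element lifts to a torsion class in $H^1(\Q_\ell,\wedge^2T)$, and the reduction of this class is ramified.
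\end{remark}

\section{The crystalline condition}\label{SecLocal}

\subsection{Extensions of $2$-divisible groups}
In this subsection $G$ is any $2$-divisible group over $\cO$ and $T$ is its Tate module. Put
\[
\Bil=(T\otimes T)^D=T^D\otimes T^D(-1),\qquad\Alt=(\wedge^2T)^D.
\]
Let $\tau$ interchange the two factors, so that $\Alt=\Ker(1+\tau)\subset\Bil$. The map $a=1-\tau:\Bil\to\Alt$ is dual to the map $\wedge^2T\to T\otimes T$, $x\wedge y\mapsto x\otimes y-y\otimes x$. For an unramified lattice $L$, fact (F1) gives an inclusion
\[
\mathrm{Fl}(L):=\Ext^1_{\cO}(G,G^D\otimes L)\subseteq H^1_f(K,\Bil\otimes L).
\]
We write $\mathrm{Fl}=\mathrm{Fl}(\Z_2)$; other $L$ are needed only for Theorem \ref{LocalGeneral}. At the prime $2$ the inclusion can be strict, and we first measure this defect.

Let $Z$ be the Tate module of the \'etale quotient of $G^D$, and let $\Sigma\subseteq Z/2$ be the image of $(T^D/2)^I$. For any lattice $N$, the torsion subgroup of $H^1(I,N)$ is $(N\otimes\Q_2/\Z_2)^I$ modulo its maximal divisible subgroup. The cyclotomic character maps $I$ onto $\Z_2^\times$, so for $N=Z(-1)$ this group is $Z/2$.

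For $N=T^D(-1)$, the multiplicative part of $N\otimes\Q_2/\Z_2$ is invariant and divisible. Modulo this part the invariants inject into $Z/2$, by Lemma \ref{Raynaud}(3). So each invariant is the sum of a multiplicative element and an invariant killed by $2$. Hence
\begin{equation}\label{tors}
H^1(I,T^D(-1))_{\mathrm{tors}}\xrightarrow{\ \sim\ }\Sigma\subseteq Z/2=H^1(I,Z(-1))_{\mathrm{tors}}.
\end{equation}

Let $c\in H^1_f(K,\Bil\otimes L)$. The representation spanned by $T^D\otimes Z(-1)\otimes L$ has $\mathrm{Fil}^0D_{\mathrm{dR}}=D_{\mathrm{dR}}$, so its crystalline classes are unramified. The image of $c$ in $H^1(I,T^D\otimes Z(-1)\otimes L)$ is therefore torsion. By \eqref{tors} it defines an element
\[
\eta(c)\in(\Sigma\otimes Z\otimes L)^{G_K},
\]
which can be read off from the image of $c$ in $H^1(I,Z\otimes Z(-1)\otimes L)$. If $c$ comes from $H^1_f(K,\Alt\otimes L)$, then $\eta(c)$ is an alternating tensor, so it lies in $(\wedge^2\Sigma\otimes L)^{G_K}$.

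\begin{lemma}\label{flat}
If $\eta(c)=0$, then $c\in\mathrm{Fl}(L)$.
\end{lemma}
\begin{proof}
By (F1) and (F2), the extension $c$ is the sequence of Tate modules of a complex $G^D\otimes L\to\mathcal G\to G$. Since $\eta(c)=0$, the projection $T^D\otimes L\to Z\otimes L$ extends $I$-equivariantly to $T_2\mathcal G$. By (F1) the extension factors through the \'etale quotient. So $(G^D\otimes L)[2]\to\mathcal G[2]$ is injective on \'etale quotients, and it is a closed immersion by Lemma \ref{Raynaud}(2). The quotient $\mathcal G/(G^D\otimes L)$ is then a $2$-divisible group with Tate module $T$, so it is $G$.
\end{proof}

\begin{proposition}\label{alternating}
A surjection $L\to L'$ of unramified lattices induces a surjection $\mathrm{Fl}(L)\to\mathrm{Fl}(L')$. If $c\in H^1_f(K,\Alt\otimes L)$ and $\eta(c)=0$, then $c\in a(\mathrm{Fl}(L))$.
\end{proposition}
\begin{proof}
Choose a generator $E$ of the ideal $(u-2)$ such that $(\fS,E\varphi)$ is the Kisin module of $\mu_{2^\infty}$. Let $\fM$ be the module of $G$, and let $\fM_1$ be the $\fS$-span of $\varphi(\fM)$. The module $\fM^D$ of $G^D$ is $\fM^\vee$ with Frobenius multiplied by $E$. Put
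\[
\fL=\fS\otimes_{\cO}(L\otimes W(\bar k))^{G_K},\qquad\fB=\fM\otimes\fM\otimes\fL,\qquad B=\fB\otimes\cO_{\mathcal{E}},
\]
and let $\psi=E^{-1}\varphi\otimes\varphi\otimes\varphi$. Then $(B,\psi)$ is the \'etale $\varphi$-module of $\Bil\otimes L$, so $H^1(G_\infty,\Bil\otimes L)=B/(1-\psi)B$. The same holds for $\Alt\otimes L$, with $B^-=\Ker(1+\tau)$ in place of $B$.

Let $\Phi$ and $\Phi'$ be the linearised Frobenius maps of $\fM$ and $\fM^D\otimes\fL^\vee$. Up to sign, $x\in B$ is the class of the extension with Frobenius $\left(\begin{smallmatrix}\Phi&x\Phi'\\0&\Phi'\end{smallmatrix}\right)$. This matrix defines a Kisin module of height $\leq1$ exactly when $x\Phi'$ and $E\Phi^{-1}x$ are integral. Equivalently, $x$ lies in
\[
\fX=E^{-1}\big((\fM_1\otimes\fM)\cap(\fM\otimes\fM_1)\big)\otimes\fL.
\]
By (F2) and (F3), restriction to $G_\infty$ identifies $\mathrm{Fl}(L)$ with the image of $\fX$ in $B/(1-\psi)B$. The first assertion follows.

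We note two properties of $\fX$. First, $\fM/\fM_1$ is free over $\cO$, so $\fM$ has a basis $e_i$ with $\fM_1=\bigoplus\fS E^{a_i}e_i$ and $a_i\in\{0,1\}$. Thus $\fX=\bigoplus E^{\max(a_i,a_j)-1}e_i\otimes e_j\otimes\fL$, and $\fX\cap B^-=(1-\tau)\fX$. Second, for $y\in B$ we have $(1-\psi)y\in\fX$ if and only if $y\in\fB$. One direction is clear. For the other, $y$ defines a splitting over $\cO_{\mathcal{E}}$ of an extension of Kisin modules, and this splitting is integral by (F3).

Now represent $c$ by $x^-\in B^-$. By Lemma \ref{flat} there is $y\in B$ with $x=x^-+(1-\psi)y\in\fX$. Then $(1-\psi)(1+\tau)y=(1+\tau)x\in\fX$, so $(1+\tau)y\in\fB$. This tensor is symmetric, and its diagonal coefficients lie in $2\cO_{\mathcal{E}}\cap\fS=2\fS$. Hence it equals $(1+\tau)y_0$ for some $y_0\in\fB$. So $y-y_0\in B^-$, and $c$ is also represented by
\[
x^-+(1-\psi)(y-y_0)=x-(1-\psi)y_0\in\fX\cap B^-=(1-\tau)\fX.
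\]
Thus $c$ agrees on $G_\infty$ with an element of $a(\mathrm{Fl}(L))$, and (F2) completes the proof.
\end{proof}

\subsection{Units congruent to $1$ modulo $2$}
Now take $G=\tG$ over $\cO$, and replace $R$ and $A$ by their base changes to $\cO$. By Lemma \ref{basis}, $\Bil/2$ is the module of functions $\Omega\times\Omega\to\mu_2$. Hence $H^1(K,\Bil/2)=(A\otimes K)^\times\otimes\F_2$.

\begin{proposition}\label{units}
The groups $\mathrm{Fl}=\Ext^1_{\cO}(\tG,\tG^D)$ and $1+2A$ have the same image in $(A\otimes K)^\times\otimes\F_2$.
\end{proposition}
\begin{proof}
Put $H=\tG[2]$. The $2$-torsion of an extension in $\mathrm{Fl}$ is an exact sequence $0\to H^D\to\cH\to H\to0$. Given points $x,y$ of $H$, push out the fibre of $\cH$ over $x$ along $y:H^D\to\mu_2$. This defines a $\mu_2$-torsor on $H\times H$, which we pull back to $\cW\times\cW$. We obtain a homomorphism
\[
\kappa:\mathrm{Fl}/2\longrightarrow H^1_{\mathrm{fppf}}(A,\mu_2)=A^\times\otimes\F_2.
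\]
On the generic fibre it gives the reduction map to $H^1(K,\Bil/2)$. Let $\mathcal U$ be the image of $1+2A$ in $A^\times\otimes\F_2$. We show that $\kappa$ is an isomorphism onto $\mathcal U$.

\emph{Step 1: $\kappa$ takes values in $\mathcal U$.} The torsor is trivial when $x$ lifts to $\cH$. It is also trivial when $y$ extends to a character of $\cH$, since such a character takes values in $\mu_2$. Each condition holds after a finite faithfully flat extension $R\to R'$. So a unit $u\in A^\times$ representing the torsor becomes a square in $R'\otimes R$ and in $R\otimes R'$.

On each component of $A\otimes\bar k$, write $u=\sum u_{ij}t_1^it_2^j$ in $\bar k[t_1,t_2]/(t_1^{2m},t_2^{2m'})$. The derivations $\partial/\partial t_1$ and $\partial/\partial t_2$ are well defined because the exponents $2m,2m'$ are even. Each extends to the ring obtained by enlarging the other factor, where it kills $u$. So $u_{ij}=0$ unless $i$ and $j$ are even, and $u$ is a square in $A\otimes\bar k$. As $k$ is perfect, $u$ is a square in $A/2$. Hence its class lies in $\mathcal U$.

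\emph{Step 2: a trivialisation of the torsor over $A$ determines a splitting of $\cH$ over $\cO$.} Put $\mathcal Y=\cW\times_H\cH$. A trivialisation is a morphism $F:\mathcal Y\times\cW\to\mu_2$ with $F(p+h,\beta)=\langle h,\beta\rangle F(p,\beta)$ for $h\in H^D$. Since $\Omega$ is a basis of $H(\overline K)$, each $\alpha\in\Omega$ has a unique lift $s(\alpha)\in\cH(\overline K)$ with $F(s(\alpha),\beta)=1$ for all $\beta\in\Omega$. This defines a Galois-equivariant linear section $s$. By Lemma \ref{Raynaud}(1) it suffices to show that $s$ preserves connected parts. We work over the strict henselisation.

Let $F_j$ be the function on $\mathcal Y$ obtained by taking the norm of $F$ along the $j$-th component of $\cW$. Thus $F_j(p)=\prod_{\beta\in\Omega_j}F(p,\beta)$. Modulo $2$ it equals $F_0^{2m_j}=1$, where $F_0$ is the value of $F$ at the closed point of that component. So $F_j=1-2\epsilon$, and $F_j^2=1$ forces $\epsilon$ to be idempotent. Hence $F_j$ is locally constant.

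The same argument applied to $\langle h,\beta\rangle$ shows that $v_j=\sum_{\beta\in\Omega_j}\beta$ annihilates $(H^D)^0$. The $v_j$ are independent and the \'etale quotient of $H^D$ has order $2^r$. So $(H^D)^0(\overline K)$ is exactly the common kernel of the $v_j$.

Let $\alpha,\alpha'\in\Omega_i$. The component of $\mathcal Y$ through $s(\alpha)$ is finite and flat over the $i$-th component of $\cW$. So it contains a point $p$ above $\alpha'$, and $p-s(\alpha)\in\cH^0$. For all $j$ we have
\[
\langle p-s(\alpha'),v_j\rangle=F_j(p)=F_j(s(\alpha))=1.
\]
Hence $p-s(\alpha')\in(H^D)^0$, and $s(\alpha-\alpha')\in\cH^0$. The differences $\alpha-\alpha'$ lie in $H^0(\overline K)$ and span a subspace of codimension $r$ in $H(\overline K)$. They therefore span $H^0(\overline K)$, which completes this step.

\emph{Step 3: counting.} The sequence $0\to H\to\tG\xrightarrow{2}\tG\to0$ gives an injection $\mathrm{Fl}/2\to\Ext^1(H,\tG^D)$ and an exact sequence
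\[
0\to\Hom(\tG,\tG^D)/2\to\Hom_{\cO}(H,H^D)\to\mathrm{Fl}[2]\to0.
\]
The injection and Step 2 show that $\kappa$ is injective. By Lemma \ref{flat}, $\mathrm{Fl}$ has finite index in $H^1_f(K,\Bil)$. So its rank is $d+\rk\Hom(\tG,\tG^D)$, where $d=[K:\Q_2](g+1)^2$. Applied to the split extension, Step 2 embeds $\mu_2(A)$ in $\Hom_{\cO}(H,H^D)$. Therefore
\[
\dim\mathrm{Fl}/2=d+\dim\Hom_{\cO}(H,H^D)\geq d+\dim\mu_2(A).
\]

On the other hand, let $\mathfrak a=\{x\in A:x^2\in2A\}$, so that $\mathcal U=(1+2A)/(1+\mathfrak a)^2$. By Lemma \ref{basis}, $[A:\mathfrak a]=2^d$. If $n$ is the $\Z_2$-rank of $A$, then $(1+\mathfrak a)^2$ has index $2^n\,\#\mu_2(A)$ in $1+\mathfrak a$, while $1+2A$ has index $2^{n-d}$. So $\dim\mathcal U=d+\dim\mu_2(A)$, and $\kappa$ maps onto $\mathcal U$.
\end{proof}

\subsection{The local condition at $2$}
The map $\wedge^2\Pi\to\Pi\otimes\Pi$ induces on cohomology the inclusion of the algebra of unordered pairs in the algebra of ordered pairs. For permutation modules, the Tate pairing is the product of the Hilbert symbols. By Proposition \ref{units}, the annihilator of $a(\mathrm{Fl})$ in $H^1(K,\wedge^2\Pi)$ is therefore
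\[
\widetilde{\mathcal C}(K)=\{z:(z,u)=1\text{ for all }u\in1+2A\}.
\]
If $X$ has a RWP, put $\mathcal C(K)=\widetilde{\mathcal C}(K)\cap H^1(K,\wedge^2J[2])$. By \eqref{split}, this is the annihilator of $a(\mathrm{Fl})$ for $G=J[2^\infty]$. The principal polarisation identifies the group $\Sigma$ of this $G$ with the group defined in the introduction.

\begin{theorem}\label{LocalThm}
Suppose that $X$ has good reduction at $2$. Then $H^1_f(K,\wedge^2\tT/2)\subseteq\widetilde{\mathcal C}(K)$. If $X$ has a RWP, then $H^1_f(K,\wedge^2J[2])$ is a subspace of $\mathcal C(K)$ of codimension at most $h^0(K,\wedge^2\Sigma)$. In particular, the two are equal if $\dim\Sigma\leq1$.
\end{theorem}
\begin{proof}
We have $a(\mathrm{Fl})\subseteq H^1_f(K,\Alt)$. By Proposition \ref{alternating}, the quotient is a subquotient of $(\wedge^2\Sigma)^{G_K}$. Take annihilators and apply Lemma \ref{duality}(2).
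\end{proof}

We now remove the restriction on $\Sigma$. Let $T^\mu\subset T$ be the Tate module of the multiplicative part of $J[2^\infty]$, and put $U=\wedge^2T^\mu$.

\begin{theorem}\label{LocalGeneral}
Suppose that $X$ has a RWP and good reduction at $2$. Let $K/\Q_2$ be finite and unramified with $J(K)[2]=J(\Q_2^{\mathrm{nr}})[2]$. Then:
\begin{enumerate}
\item $H^1_f(K,\wedge^2J[2])$ consists of the classes in $\mathcal C(K)$ that lift to $H^1(K,\wedge^2J[4])$;
\item $H^1_f(\Q_2,\wedge^2J[2])$ is the sum of the corestriction of $H^1_f(K,\wedge^2J[2])$ and the image of $H^1(\Q_2,U/4)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $G=J[2^\infty]$. For $p,q\in J(K)[2]$, the boundary of $p\wedge q\in H^0(K,\Alt/2)$ is a $2$-torsion class in $H^1(K,\Alt)$. Its image under $\eta$ is the reduction of $p\wedge q$. So $\eta$ maps $H^1(K,\Alt)[2]$ onto $\wedge^2\Sigma$, and Proposition \ref{alternating} gives
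\[
H^1_f(K,\Alt)=a(\mathrm{Fl})+H^1(K,\Alt)[2].
\]
The reduction of the second summand is the kernel of $H^1(K,\Alt/2)\to H^1(K,\Alt/4)$. Its annihilator is the group of classes that lift modulo $4$. This proves (1).

For (2), all cohomology is over $\Q_2$. We have $U^D=\wedge^2Z(-1)$. For unramified $L$, the group $H^1_f(U^D\otimes L)$ is the torsion subgroup of $H^1(U^D\otimes L)$, namely $H^0(\wedge^2(Z/2)\otimes L)$. Dually, $H^1_f(U)=H^1(U)$ and $H^2(U)$ is killed by $2$. Hence the image of $H^1(U/4)$ in $H^1(U/2)$ is $H^1_f(U/2)$. Both summands in (2) therefore consist of crystalline classes.

Let $z\in H^1(\Alt/2)$ annihilate both summands. By Lemma \ref{duality}(2), we must show that $z$ lifts to $H^1_f(\Alt)$. Let $L=\Z_2[\mathrm{Gal}(K/\Q_2)]$, with norm element $\nu$, and put $L_0=\Z_2\nu+2L$ and $L_1=L_0/\Z_2\nu$. The restriction of $z$ to $K$ lifts to $H^1_f(K,\Alt)=H^1_f(\Alt\otimes L)$. Since $L_0$ is the fibre product of $L$ and $\F_2\nu$ over $L/2$, there is $c\in H^1_f(\Alt\otimes L_0)$ which maps to $z$ under $L_0\to L_0/2L=\F_2$. Let $c_1$ be its image in $H^1_f(\Alt\otimes L_1)$.

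We claim that $c_1$ lifts along the surjection $2L\to L_1$ to some $c'\in H^1_f(\Alt\otimes2L)$. Granting this, $c-c'$ comes from a class in $H^1(\Alt\otimes\Z_2\nu)$. That class is crystalline, since $\Q_2\nu$ is a direct summand of $L\otimes\Q_2$, and it reduces to $z$.

To prove the claim, let $\pi:\Alt\to U^D$ be the projection. By hypothesis, $\pi(z)$ is the reduction of a torsion class $d\in H^1(U^D)$. Then $\pi(c)-d\otimes\nu$ comes from a torsion class in $H^1(U^D\otimes2L)$. Hence $\eta(c_1)$ lifts to $H^0(\wedge^2(Z/2)\otimes2L)$.

Now $Z/2$ has a basis indexed by the residue discs $\Omega_j$ not containing $\infty$. The group $J[2]^I$ is spanned by the sums of $[\alpha-\infty]$ over inertia orbits. So $\Sigma$ is spanned by the discs containing an orbit of odd size, and it is a Galois-stable direct summand of $Z/2$. Therefore $\eta(c_1)$ lifts to $H^0(\wedge^2\Sigma\otimes2L)$. By the proof of (1) and Shapiro's lemma, this lift is a value of $\eta$. We may thus assume that $\eta(c_1)=0$, and the claim follows from the two assertions of Proposition \ref{alternating}.
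\end{proof}

We close this section with the comparison to $\tdr$. Suppose that the reduction is ordinary, so that $r=g+1$. The \'etale quotient of $\Pi$ is the permutation module on residue discs. Let $\Q_2^{\mathrm{ord}}$ be the unramified algebra of unordered pairs of distinct discs. The exterior square of the quotient map induces a norm map $N$ to $\Q_2^{\mathrm{ord},\times}\otimes\F_2$. The map $\tdr$ is $N$ taken modulo unramified classes \cite[Definition 4.1]{Ber25}.

\begin{lemma}\label{compare}
Suppose that the reduction at $2$ is ordinary. Then the reduction of a de Rham class in $H^1(\Q_2,\wedge^2\tT)$ has unramified image under $N$. Moreover $\Ker\tcr\subseteq\Ker\tdr$. If $X$ has a RWP, then the class of $2$ lies in $\Ker\tdr$ but not in $\Ker\tcr$.
\end{lemma}
\begin{proof}
A de Rham class with values in an unramified representation is unramified, and $H^1(I,\cdot)$ of an unramified lattice is torsion-free. This gives the first assertion.

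Let $F$ be a field factor of $\Q_2^{\mathrm{ord}}$, and let $F'/F$ be the unramified quadratic algebra of ordered pairs. Then $\cO_{F'}$ is a subring of a direct factor of $A$. Modulo squares, any unit $v$ of $F$ is the norm of some $v'\in1+2\cO_{F'}$. For $z\in\Ker\tcr$, the projection formula gives $(Nz,v)_F=(z,v')=1$. So $Nz$ is unramified.

Suppose that $X$ has a RWP. The polarisation gives a map $\omega:\Z_2(1)\to\wedge^2T$, whose reduction is the sum of all pairs of roots. So $2\in\cA(f,S)$ is the reduction of the de Rham class $\omega_*(2)$, and it lies in $\Ker\tdr$. In the proof of Proposition \ref{alternating}, the map $\omega^D\circ a:\Bil\to\Z_2$ corresponds to the perfect pairing $\fM\otimes\fM\to\fS$. Since $\fM\otimes\fM\subseteq\fX$, some element of $\mathrm{Fl}$ maps to the class of $1\in\fS$. This class generates $H^1_{\mathrm{nr}}(\Q_2,\Z_2)$, and its reduction pairs non-trivially with $2$.
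\end{proof}

\section{Effective bounds and finiteness criteria}\label{SecGlobal}
Throughout this section $X$ has a rational point and good reduction at $2$, and $S$ is admissible. For weight reasons, none of $V$, $V(1)$, $\Q_2(1)$ and $\wedge^2V$ has non-zero invariants over any $\Q_\ell$. The same then holds for their extensions, such as $\wedge^2\tV$. For all these representations $H^1_f(\Q_\ell,\cdot)=0$ at odd $\ell$.

\subsection{Case 1: curves with a rational Weierstrass point}
Let $\mathcal S\subseteq H^1(\Q,\wedge^2J[2])$ consist of the classes lying in $H^1_f(\Q_v,\wedge^2J[2])$ at every place $v$. Recall that $\Sha$ is the quotient of $H^1_f(\Q,\wedge^2V/{\wedge^2T})$ by its maximal divisible subgroup.

\begin{theorem}\label{OddThm}
Suppose that $X$ has a RWP. Then $\mathcal S\subseteq\Ker\tcr$ and
\[
\dim H^1_f(\Q,\wedge^2V)=\dim\mathcal S-h^0(\Q,\wedge^2J[2])-\dim\Sha[2]\leq\dim\Ker\tcr-1.
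\]
If $S=\{2\}$ and $\dim\Sigma\leq1$, then $\mathcal S=\Ker(\tcr\oplus\theta_\infty)$.
\end{theorem}
\begin{proof}
The inclusion follows from Lemma \ref{odd} and Theorem \ref{LocalThm}. The map
\[
H^1(\Q,\wedge^2J[2])\to H^1(\Q,\wedge^2V/{\wedge^2T})[2]
\]
is surjective, with kernel of dimension $h^0(\Q,\wedge^2J[2])$. By Lemma \ref{duality}(1), $\mathcal S$ is the preimage of the $2$-torsion in $H^1_f(\Q,\wedge^2V/{\wedge^2T})$. The latter group has corank $\dim H^1_f(\Q,\wedge^2V)$, which gives the equality. The polarisation shows that $h^0(\Q,\wedge^2J[2])\geq1$.

For the last assertion we compare local conditions. At $2$, use Theorem \ref{LocalThm}. At odd $\ell$, the group $H^1_f(\Q_\ell,\wedge^2J[2])$ is contained in the unramified subgroup, and has the same dimension by Lemma \ref{duality}(3). At $\infty$, the lattice is a sum of trivial, sign and free modules. For each of these, a class lifts to the lattice if and only if it lifts modulo $4$.
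\end{proof}

\begin{corollary}
If $X$ has a RWP and $\dim\Ker\tcr<\frac12g(3g+1)-\rk J(\Q)$, then $X(\Q_2)_2$ is finite.
\end{corollary}
\begin{proof}
Combine Theorem \ref{OddThm} with \eqref{KimCrit}.
\end{proof}

\subsection{Case 2: curves without a rational Weierstrass point}
Fix a finite set $S'\supseteq S$ outside which $X$ has good reduction and $\tT$ is unramified. Let $W$ be one of the representations above, and let $*\in\{f,g\}$. Denote by $\bH^i_*(W)$ the cohomology of the Selmer complex \cite{Nek} for $G_{S'}$ with local condition $H^1_*(\Q_2,W)$ at $2$ and $0$ at the odd primes of $S'$. There is an exact sequence
\begin{multline*}
0\to\bH^1_*(W)\to H^1(G_{S'},W)\to\Big(\bigoplus_{v\in S'}H^1(\Q_v,W)\Big)\Big/H^1_*(\Q_2,W)\to\bH^2_*(W)\\
\to H^2(G_{S'},W)\to\bigoplus_{v\in S'}H^2(\Q_v,W)\to H^0(\Q,W^*(1))^*\to0.
\end{multline*}
In particular $\bH^1_f(W)=H^1_f(\Q,W)$. The Euler characteristic formulae give
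\[
\dim\bH^1_*(W)-\dim\bH^2_*(W)=h^1_*(\Q_2,W)-h^0(\mathbb{R},W)-h^0(\Q,W^*(1)).
\]
This equals $g$ for $W=V(1)$. For $W=\Q_2(1)$ and $*=f$ it equals $0$, so $\bH^2_f(\Q_2(1))=0$.

The group $\bH^2_*$ receives obstructions in the usual way. Suppose we are given an exact sequence $0\to W\to W'\to W''\to0$, a class $y\in H^1(G_{S'},W'')$, and local lifts $x_v\in H^1(\Q_v,W')$ for $v\in S'$. These define an element of $\bH^2_*(W)$, functorially. It vanishes exactly when $y$ has a global lift whose localisations are the $x_v$, up to $H^1_*(\Q_2,W)$ at $2$.

\begin{lemma}\label{genJac}
Let $d_*$ be the dimension of the kernel of $\bH^2_*(\wedge^2V_{\mathfrak m})\to\bH^2_*(\wedge^2V)$. Then
\[
\dim\bH^1_*(\wedge^2V_{\mathfrak m})=\dim\bH^1_*(\wedge^2V)+g+d_*.
\]
\end{lemma}
\begin{proof}
The sequence $0\to V(1)\to\wedge^2V_{\mathfrak m}\to\wedge^2V\to0$ remains exact after applying $H^1_*(\Q_2,\cdot)$. This follows from the dimension formulae of \cite[\S3]{BK}, since Frobenius on $D_{\mathrm{cris}}(V^*)$ does not have the eigenvalue $1$. Take dimensions in the resulting long exact sequence for $\bH^i_*$.
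\end{proof}

\begin{theorem}\label{EvenThm}
If $X$ has no RWP, then $\dim H^1_f(\Q,\wedge^2V)\leq\dim\big(\Ker\tcr\cap\cA^0(f,S)\big)-g$.
\end{theorem}
\begin{proof}
The sequence $0\to\wedge^2\Pi^0\to\wedge^2\Pi\to\Pi^0\to0$ is exact on invariants, because an even set is the image of the sum of all its pairs \cite[Lemma 2.2]{Ber25}. So $H^1_f(\Q,\wedge^2T_{\mathfrak m})/2$ injects into the kernel of $H^1(\Q,\wedge^2\Pi)\to H^1(\Q,\Pi^0)$. By Kummer theory,
\[
H^1(\Q,\Pi^0)=\{(y,n)\in\Q_f^\times\times\Q^\times:N(y)=n^2\}\big/\{(t^2,N(t))\},
\]
and the map is $z\mapsto(\Nm z,N(z))$. By Lemma \ref{odd} and Theorem \ref{LocalThm}, the image of $H^1_f(\Q,\wedge^2T_{\mathfrak m})/2$ therefore lies in $\Ker\tcr\cap\cA^0(f,S)$. Now apply Lemma \ref{genJac}.
\end{proof}

\begin{remark}
Some quadratic twist of $X$ unramified at $2$ always has a rational point. Such a twist changes neither $\wedge^2V$ nor $\tcr$. So the hypothesis $X(\Q)\neq\emptyset$ in Theorem \ref{EvenThm} can be removed by enlarging $S$.
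\end{remark}

We turn to Theorem \ref{ThmC}. For $y\in H^1_f(\Q,V)$, let $V_y$ be the corresponding extension of $\Q_2$ by $V$. There is an exact sequence $0\to\wedge^2V\to\wedge^2V_y\to V\to0$. For $y'\in H^1_f(\Q,V)$, let
\[
\ob(y,y')\in\bH^2_f(\wedge^2V)
\]
be the obstruction to lifting $y'$ to $H^1_f(\Q,\wedge^2V_y)$. It is bilinear. If $\ob(e,e)=0$ we shall find an extra class in the descent group. If not, we shall find an extra equation for the Selmer variety. Write $\theta_f=\tcr$, and $\theta_g=\tdr$ when the reduction is ordinary.

\begin{proposition}\label{extra}
We have $\dim\Ker\theta_*\geq\dim\bH^1_*(\wedge^2V)+g$. The inequality is strict if $\ob(e,e)=0$.
\end{proposition}
\begin{proof}
Define $\partial:\wedge^2\tT\to\tT$ by $x\wedge y\mapsto\varepsilon(x)y-\varepsilon(y)x$. It has kernel $\wedge^2T_{\mathfrak m}$ and image $T_{\mathfrak m}$, and its reduction induces $\Nm$. Let $\Lambda$ be the group of $x\in H^1(G_{S'},\wedge^2\tT)$ such that $\partial x$ is torsion in $H^1(G_{S'},\tT)$, the class $x$ is torsion at each prime of $S'\setminus S$, and $x$ maps into $H^1_*(\Q_2,\wedge^2\tV)$.

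The group $\Lambda$ is saturated. So $\Lambda/2$ embeds in $H^1(\Q,\wedge^2\Pi)$ and has dimension $\rk\Lambda+h^0(\Q,\wedge^2\Pi)$. Its image under $\Nm$ consists of reductions of torsion classes, so has dimension at most $h^0(\Q,\Pi)-h^0(\Q,\tV)$. The kernel of $\Nm$ on $\Lambda/2$ lies in $\Ker\theta_*$, by Lemma \ref{odd}, Theorem \ref{LocalThm} and Lemma \ref{compare}. Every Galois orbit in $\Omega$ has at least two elements, so $h^0(\Q,\wedge^2\Pi)\geq h^0(\Q,\Pi)$. Hence
\[
\dim\Ker\theta_*\geq\rk\Lambda+h^0(\Q,\tV).
\]
Since $\Lambda\otimes\Q_2$ contains $\bH^1_*(\wedge^2V_{\mathfrak m})$, Lemma \ref{genJac} gives the first assertion. It also gives the second if $\te$ is torsion, for then $h^0(\Q,\tV)=1$.

Suppose that $\te$ is not torsion. We lift $\te$ locally along $\partial:\wedge^2\tV\to V_{\mathfrak m}$. At $2$ we choose a crystalline lift. At odd $\ell$ we have $H^1(\Q_\ell,V)=0$, so $\tV=V\oplus V_0$ with $V_0$ an extension of $\Q_2$ by $\Q_2(1)$. Then $\te$ comes from $H^1(\Q_\ell,\Q_2(1))$, and we lift it through $\partial:\wedge^2V_0\xrightarrow{\sim}\Q_2(1)$. This lift maps to zero in $H^1(\Q_\ell,\wedge^2V_e)$, where $V_e=\tV/\Q_2(1)$. For $\ell\notin S$ the lift is itself zero. This follows from Lemma \ref{odd}, and is the one place where we use the hypothesis of Theorem \ref{ThmC} on Weierstrass points over $\Q_\ell^{\mathrm{nr}}$, which we assume for the second assertion.

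These lifts define an obstruction $o\in\bH^2_*(\wedge^2V_{\mathfrak m})$. Its image in $\bH^2_*(\wedge^2V)$ is the image of $\ob(e,e)$, which is zero. If $o\neq0$, then $d_*\geq1$ and Lemma \ref{genJac} gives the result. If $o=0$, then $\te$ has a global lift with the prescribed localisations. As $\te$ dies in $H^1(G_{S'},\tV)$, this lift lies in $\Lambda\otimes\Q_2$. It does not lie in $\bH^1_*(\wedge^2V_{\mathfrak m})$, so the inequality is again strict.
\end{proof}

The group $U_2$ is a central extension of $V$ by $W=\wedge^2V/\Q_2(1)$. The variety $\Sel(U_2)$ parametrises classes in $H^1(G_{S'},U_2)$ that are crystalline at $2$, come from $X(\Q_\ell)$ at odd $\ell$, and map into $J(\Q)\otimes\Q_2$. By \cite{KT}, the classes at each odd $\ell$ range over a finite set.

\begin{lemma}\label{equation}
If $\ob(e,e)\neq0$, then the map $\Sel(U_2)\to J(\Q)\otimes\Q_2$ is not dominant.
\end{lemma}
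\begin{proof}
Suppose that it is dominant. Then it is dominant on a subvariety where the classes at odd primes are constant. Extend coefficients, and twist $U_2$ by a point of this subvariety to get a group $U'$. For all $y$ in a dense open subset of $J(\Q)\otimes\Q_2$, both $y$ and $-y$ lift to classes in $H^1(G_{S'},U')$ that are crystalline at $2$ and trivial at odd primes.

In exponential coordinates $U'=V\times W$. The product is $(v,z)(v',z')=(v+v',z+z'+\frac12v\wedge v')$, and the action is $\sigma(v,z)=(\sigma v,\sigma z+m_\sigma(v))$ with $m_\sigma$ linear. Represent the two lifts by cocycles $(\pm y,z_\pm)$, so that
\[
z_\pm(\sigma\sigma')=z_\pm(\sigma)+\sigma z_\pm(\sigma')\pm m_\sigma(y(\sigma'))+\tfrac12y(\sigma)\wedge\sigma y(\sigma').
\]
Adding the two equations shows that $(y,z_++z_-)$ is a cocycle for the linear action $\sigma(v,z)=(\sigma v,\sigma z+y(\sigma)\wedge\sigma v)$. This representation is $\wedge^2V_y/\Q_2(1)$.

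At each prime, after tensoring with $B_{\mathrm{cris}}$ at $2$, the cocycle $(\pm y,z_\pm)$ is the coboundary of an element $(\pm u,t_\pm)$. We may use the same $u$ for both signs, because $H^0(\Q_\ell,V)=0$ and $D_{\mathrm{cris}}(\mathrm{Lie}\,U')\to D_{\mathrm{cris}}(V)$ is surjective. Thus
\[
z_\pm(\sigma)=\sigma t_\pm-t_\pm\pm m_\sigma(u)-\tfrac12u\wedge\sigma u,
\]
and $(y,z_++z_-)$ is the coboundary of $(u,t_++t_-)$ for the linear action. So $y$ lifts to $H^1_f(\Q,\wedge^2V_y/\Q_2(1))$.

Since $\bH^2_f(\Q_2(1))=0$, it follows that $\ob(y,y)=0$. This is a polynomial identity on a dense set, so it holds on all of $J(\Q)\otimes\Q_2$. In particular it holds at $e$.
\end{proof}

\begin{theorem}\label{FiniteThm}
Under the hypotheses of Theorem \ref{ThmC},
\[
\dim\Sel(U_2)\leq\rk J(\Q)+\dim\Ker\tcr-g-1.
\]
If the reduction at $2$ is ordinary, then also $\dim\Sel(U_2)\leq\rk J(\Q)+\dim\Ker\tdr-g-2$. Consequently Theorem \ref{ThmC} holds.
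\end{theorem}
\begin{proof}
Each fibre of $\Sel(U_2)\to J(\Q)\otimes\Q_2$ is a finite union of torsors under $H^1_f(\Q,W)=H^1_f(\Q,\wedge^2V)$. The first bound follows from Proposition \ref{extra} if $\ob(e,e)=0$. Otherwise it follows from Proposition \ref{extra} and Lemma \ref{equation}. The class of $2$ in the summand $\Q_2(1)$ shows that $\dim\bH^1_g(\wedge^2V)\geq\dim\bH^1_f(\wedge^2V)+1$, so the same argument gives the second bound. Now apply \eqref{KimCrit}.
\end{proof}

\section{Low genus examples}\label{SecExamples}

\subsection{Case 1: supersingular curves with a RWP}
Let $X$ be given by $y^2+y=P(x)$, where $P\in\Z[x]$ is a monic quintic, and put $f=4P+1$. The reduction at $2$ is good with $2$-rank $0$, so \eqref{BerryBound} does not apply.

Over $K=\Q_2$ the roots of $f$ have valuation $-2/5$. Hence $K_f=\Q_2(2^{1/5})$, and $K_{f,2}=\Q_2(2^{1/5},\mu_5)$ is unramified over both $K_f$ and the field $F=K_f^{(2)}$. The field $F$ has ramification index $5$ and residue field $\F_4$. Let $\fp$ be its maximal ideal, and let $\mathcal U^i$ be the image of $1+\fp^i$ in $F^\times\otimes\F_2$.

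\begin{proposition}\label{ss}
We have $H^1_f(\Q_2,\wedge^2J[2])=\mathcal U^2\cap\Ker(\Nm)$. Suppose moreover that $X$ has squarefree discriminant, and that $\Q_f^{(2)}$ has no quadratic extension of conductor dividing $\fp^2\infty$. Then $\dim H^1_f(\Q,\wedge^2V)=2$, as \eqref{BKformula} predicts, and $X(\Q_2)_2$ is finite if $\rk J(\Q)\leq3$.
\end{proposition}
\begin{proof}
The function $t=x^2/y$ is a parameter at $\infty$, and its value at each finite Weierstrass point is a uniformiser. Thus $R=\Z_2[t]$ and $A=\Z_2[t_1,t_2]$. Elements of either copy of $K_f$ pair trivially with $\Ker(\Nm)$. So in the definition of $\mathcal C(\Q_2)$ we may replace $u\in1+2A$ by
\[
\frac{u(t_1,t_2)\,u(0,0)}{u(t_1,0)\,u(0,t_2)}\in1+2t_1t_2A.
\]
The norm of such an element to $F$ lies in $\mathcal U^8=\mathcal U^9$, which is the annihilator of $\mathcal U^2$. By Theorem \ref{LocalThm}, the classes in $\mathcal U^2\cap\Ker(\Nm)$ are therefore crystalline.

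By Lemma \ref{duality}, the crystalline classes have codimension $1+h^0(\Q_2,\wedge^2J[2])=2$ in $\Ker(\Nm)$. The quotient $(F^\times\otimes\F_2)/\mathcal U^2$ has dimension $3$. The map induced on it by $\Nm$ is non-zero, since $\Nm(1+t_1+t_2)\equiv1+t_1\bmod t_1^2$. So $\mathcal U^2\cap\Ker(\Nm)$ has codimension at most $2$ in $\Ker(\Nm)$, and the first assertion follows.

Let $j(y)\in F$ be the product of the two images of $y\in K_f$ in $K_{f,2}$. The orthogonal projection to $\Ker(\Nm)$ is $z\mapsto z\cdot j(\Nm z)$, and it preserves $\mathcal U^2$. So the dual local condition at $2$ annihilates $\mathcal U^2$. The dual condition at odd primes is the unramified one. By hypothesis, the dual of the Selmer group $\mathcal S$ is therefore trivial. In the Greenberg--Wiles formula \cite[8.7.9]{NSW}, the place $2$ contributes $5$ and $\infty$ contributes $-2$, so $\dim\mathcal S=3$.

Theorem \ref{OddThm} now gives $\dim H^1_f(\Q,\wedge^2V)\leq2$. Since $\rk\mathrm{NS}(J)\leq h^0(\Q,\wedge^2J[2])=1$, this matches the lower bound in \eqref{BKformula}. The last assertion follows from \eqref{KimCrit}.
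\end{proof}

\begin{example}
The curve $y^2+y=x^5-2x^3+2x^2-x$ has discriminant $277$. The ray class hypothesis of Proposition \ref{ss} is the condition $rk_2=0$ of Brumer and Kramer \cite{BrK}. It forms part of their criterion for the vanishing of self-extensions of $J[2]$ killed by $2$, which they verify for the conductor $277$. Here $f$ has one real root, so there is no condition at $\infty$. Hence $\dim\Ker\tcr=3$, and the bound of Theorem \ref{ThmA} is attained.
\end{example}

\subsection{Case 2: curves with no RWP}

\begin{example}
Let $X$ be the curve with LMFDB label 10651.a.10651.1,
\[
y^2+(x^3+x+1)y=-x^5-2x^4-x.
\]
It has good ordinary reduction at $2$, no RWP, and the rational point $(0,0)$. Its discriminant is prime up to sign, so the hypotheses of Theorem \ref{ThmC} hold with $S=\{2\}$. By \cite[Example 5.10]{Ber25}, we have $\rk J(\Q)=2$ and $\dim\Ker\tdr=7$. The finiteness of $X(\Q_2)_2$ is left open there. Since $7\leq9-2$, Theorem \ref{ThmC} shows that $X(\Q_2)_2$ is finite.
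\end{example}

The same argument applies to each of the $1{,}492$ curves of \cite[Remark 5.11]{Ber25} that has a rational point and squarefree discriminant. We have not counted these curves.

\begin{thebibliography}{CGM26}
\bibitem[BD18]{BD} J.~Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points, I}, Duke Math. J. 167 (2018).
\bibitem[Ber25]{Ber25} L.~Berry, \emph{Refined effective bounds for Bloch--Kato Selmer groups associated to hyperelliptic curves}, arXiv:2502.11154.
\bibitem[Ber26]{Ber26} L.~Berry, \emph{A cubic Chabauty criterion for hyperelliptic curves}, arXiv:2610.03255.
\bibitem[BK90]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, 1990.
\bibitem[BrK18]{BrK} A.~Brumer and K.~Kramer, \emph{Certain abelian varieties bad at only one prime}, Algebra Number Theory 12 (2018); arXiv:1510.06249.
\bibitem[CGM26]{CGM} P.~\v{C}oupek, E.~Gazaki and A.~Marmora, \emph{Exactness property of Breuil--Kisin functors and Bloch--Kato Selmer groups}, arXiv:2603.26035.
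\bibitem[Dog23]{Dog1} N.~Dogra, \emph{$2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves I}, arXiv:2312.04996.
\bibitem[Dog24]{Dog2} N.~Dogra, \emph{$2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves II}, arXiv:2403.07476.
\bibitem[DZ26]{DZ} H.~Du and L.~Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer groups}, arXiv:2611.37653.
\bibitem[Kim09]{Kim} M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. RIMS 45 (2009).
\bibitem[Kim12]{KimW} W.~Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. 19 (2012); arXiv:1007.1904.
\bibitem[Kis06]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, 2006.
\bibitem[KT08]{KT} M.~Kim and A.~Tamagawa, \emph{The $l$-component of the unipotent Albanese map}, Math. Ann. 340 (2008).
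\bibitem[Lau14]{Lau} E.~Lau, \emph{Relations between Dieudonn\'e displays and crystalline Dieudonn\'e theory}, Algebra Number Theory 8 (2014).
\bibitem[Min26]{Min} Y.~Min, \emph{Congruences of first syntomic cohomology groups and Bloch--Kato Selmer groups}, arXiv:2605.09987.
\bibitem[Nek06]{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[PS97]{PS} B.~Poonen and E.~Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. 488 (1997).
\bibitem[Ray74]{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).
\bibitem[Sch05]{Sch} R.~Schoof, \emph{Abelian varieties over $\Q$ with bad reduction in one prime only}, Compos. Math. 141 (2005).
\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen), Springer, 1967.
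\end{thebibliography}

\end{document}
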